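\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assum}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sn}[1]{|#1|_{h,\partial T}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\M}{\mathbb M}
\newcommand{\V}{\mathcal V}
\newcommand{\Pk}{P_k^\partial}
\newcommand{\tB}{\widetilde B_h}

\begin{document}
\title{\Large\bf A BPX preconditioner for nonstandard finite element methods, uniform in the polynomial degree and the penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze a BPX preconditioner with a vertex patch smoother for the trace systems of hybridized mixed, hybridizable discontinuous Galerkin (HDG) and weak Galerkin (WG) methods for diffusion problems, on simplicial meshes in any dimension $d\ge2$. For the hybridized Raviart--Thomas and Brezzi--Douglas--Marini methods, and for the equal-order HDG and WG methods, the condition number is bounded independently of the mesh size, the degree $k\ge1$ and the penalty. For the methods with a projected penalty $\alpha$ the bound is $C(1+\alpha h/(k+1)^2)$, and an example shows that this is sharp up to a factor $\log(k+1)$. A two-level variant is uniform for all these methods, for penalties of any size, and for arbitrary jumps of the coefficient between elements.
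\end{abstract}

\section{Introduction}
The subject of this paper is the preconditioning of high order nonstandard finite element methods for the diffusion model
\begin{equation}\label{model}
-\dv(\bm A\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded Lipschitz polyhedron and $\bm A$ is symmetric, bounded and uniformly positive definite.

Let $\Th$ be a conforming shape-regular simplicial mesh of $\Omega$. Let $\M_{h,k}$ consist of the functions on its skeleton that are polynomials of degree $\le k$ on each face and vanish on $\partial\Omega$. We study symmetric positive definite (SPD) systems of the form: Find $\lambda_h\in\M_{h,k}$ with
\begin{equation}\label{sys}
d_h(\lambda_h,\mu)=b_h(\mu)\quad\text{for all }\mu\in\M_{h,k}.
\end{equation}
Such systems remain after the element unknowns are eliminated from the hybridized Raviart--Thomas (RT) and Brezzi--Douglas--Marini (BDM) methods, the HDG methods \cite{CGL} and the WG methods \cite{WY}. The Crouzeix--Raviart (CR) method has the same form.

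For a fixed degree, solvers for \eqref{sys} are well understood. Schwarz, multigrid and auxiliary space methods were analyzed in \cite{G03,CDGT,CWWY}. Li and Xie \cite{LX} treated all the methods above at once, for $d=2,3$, and proved that a BPX preconditioner \cite{BPX} with a pointwise smoother gives a condition number independent of $h$. Later multigrid results cover HDG methods with penalty $\alpha\le Ch^{-1}$ \cite{LRK} and hybrid high-order methods \cite{DDKMR,BM}. The constants in these works may depend on $k$.

Bounds independent of the degree are known for other formulations. For conforming elements they are due to Sch\"oberl, Melenk, Pechstein and Zaglmayr \cite{SMPZ}. They were extended through the bubble transform of Falk and Winther \cite{FW}, most recently to variable degrees by Li and Zheng \cite{LZ1}. Mira\c{c}i, Pape\v{z}, Vohral\'ik and Yotov \cite{MPVY} treat the divergence-free velocity formulation of mixed methods for $d=2,3$, and \cite{LZ2} treats the non-hybrid interior penalty method on tetrahedra. For the HDG trace system the closest result we know is that of Sch\"oberl and Lehrenfeld \cite{SL}. They prove a bound polylogarithmic in $k$ for nonoverlapping preconditioners, which have smaller blocks than ours, on tetrahedral meshes.

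In this paper we keep the auxiliary space of \cite{LX}, smooth on vertex patches, and remove the dependence on $k$. For the hybridized RT and BDM methods and the equal-order HDG and WG methods we prove
\[
\kappa(B_hD_h)\le C\qquad\text{for all }h,\ \text{all }k\ge1\text{ and all penalties},
\]
where $D_h$ is the operator of \eqref{sys} and $B_h$ is the preconditioner. For the remaining family in \cite{LX}, with element degree $k+1$ and a projected penalty, the same statement is false. We prove that it holds for $\alpha\le C(k+1)^2/h$, which includes the usual choices, and show by an example that it can fail beyond $(k+1)^2\log(k+1)/h$. A larger coarse space removes this restriction, together with any dependence on jumps of $\bm A$. For penalties up to the order $k/h$ we also allow arbitrary variable degrees.

The paper is organized as follows. Section 2 contains notation and polynomial estimates. Section 3 analyzes the auxiliary space preconditioner, and Section 4 its BPX version. Section 5 verifies our assumption for the individual methods. Section 6 proves the lower bound.

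\section{Notations and preliminaries}
We write $(\cdot,\cdot)_S$ or $\ip{\cdot,\cdot}_S$ for the inner product of $L^2(S)$, $\norm\cdot_S$ for its norm, and $|\cdot|_{1,S}$ for the $H^1$ seminorm. The notation $x\lesssim y$ means $x\le Cy$, where $C$ depends only on $d$, the shape regularity and the constants in the assumptions used. In particular $C$ is independent of $h$, $k$ and the parameters $\tau_{T,F}$, $\rho_T$ below. We write $x\sim y$ if $x\lesssim y\lesssim x$.

For a vertex $a$, let $\psi_a$ be its hat function and $\omega_a$ the set of elements containing $a$. An element $T$ has diameter $h_T$ and outward normal $\bm n$. Its face opposite to $a$ is $F_a$, and $H_F$ is its height over the face $F$. Let $M_j(\partial T)=\prod_{F\subset\partial T}P_j(F)$, and let $P_j^\partial$ be the facewise $L^2$ projection onto $P_j(F)$. We denote by $m_F(\mu)$ the mean of $\mu$ on $F$, and put $m_T(\mu)=\frac1{d+1}\sum_{F\subset\partial T}m_F(\mu)$.

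Let $S$ be $T$ or a face of $T$. Let $\V_j(S)$ be the orthogonal complement of $P_{j-1}(S)$ in $P_j(S)$, and let $\pi_j$ be the $L^2$ projection onto $\V_j(T)$. For vertices $a\ne b$ of $S$ set
\[
\partial_{ab}=(a-b)\cdot\nabla,\qquad K_{ab}v=-\partial_{ab}(\psi_a\psi_b\partial_{ab}v),\qquad K_S=\sum_{\{a,b\}\subset S}K_{ab}.
\]
The following facts are classical (see \cite{BS,WH}). We include the short proofs.

\begin{lem}\label{poly}
(i) Each $K_{ab}$ maps $\V_j(S)$ into itself, and $K_S=j(j+\dim S)$ on $\V_j(S)$. For $v\in P_j(S)$,
\begin{equation}\label{bern}
\norm{\psi_a\psi_b\partial_{ab}v}_S\lesssim j\norm v_S,\qquad\norm{K_{ab}v}_S\lesssim j^2\norm v_S.
\end{equation}
(ii) For each face $F$, the trace is a bijection from $\V_j(T)$ onto $P_j(F)$, and
\begin{equation}\label{iso}
H_F\norm z_F^2=(2j+d)\norm z_T^2\quad\text{for all }z\in\V_j(T).
\end{equation}
(iii) For $v\in P_j(T)$, $j\ge1$,
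\begin{equation}\label{inv}
\norm v_{\partial T}\lesssim jh_T^{-1/2}\norm v_T,\qquad\norm{\nabla v}_T\lesssim j^2h_T^{-1}\norm v_T.
\end{equation}
\end{lem}
\begin{proof}
(i) The field $\psi_a\psi_b(a-b)$ is tangent to every subsimplex of $S$. Hence $(K_{ab}v,w)_S=(\psi_a\psi_b\partial_{ab}v,\partial_{ab}w)_S$. Thus $K_{ab}$ is symmetric and nonnegative. It preserves every $P_j(S)$, and so every $\V_j(S)$. On the unit simplex $K_S=-\sum_{i,l}\partial_i((\delta_{il}x_i-x_ix_l)\partial_l)$, so $K_S-j(j+\dim S)$ maps $P_j$ into $P_{j-1}$. This gives the eigenvalues, and \eqref{bern} follows from $0\le K_{ab}\le K_S$.

(ii) Let $F=F_a$. Since $(x-a)\cdot\nabla z-jz\in P_{j-1}(T)$, integrating $\dv((x-a)z^2)$ over $T$ gives \eqref{iso}. The two spaces have equal dimension.

(iii) Write $v=\sum_{l\le j}z_l$ with $z_l\in\V_l(T)$. The first bound follows from \eqref{iso} and the Cauchy--Schwarz inequality. Next, $\norm{\nabla z_l}_T^2=\ip{z_l,\nabla z_l\cdot\bm n}_{\partial T}$, whence $\norm{\nabla z_l}_T\lesssim l^{3/2}h_T^{-1}\norm{z_l}_T$. Summation gives the second bound.
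\end{proof}

For a polynomial $v$ on $T$ and $\nu\in L^2(\partial T)$, define
\begin{equation}\label{ell}
\ell_{v,\nu}(\bm w):=-(v,\dv\bm w)_T+\ip{\nu,\bm w\cdot\bm n}_{\partial T}=(\nabla v,\bm w)_T+\ip{\nu-v,\bm w\cdot\bm n}_{\partial T}.
\end{equation}
The weak gradient $G_j(v,\nu)\in[P_j(T)]^d$ is the $L^2$ representative of $\ell_{v,\nu}$ on $[P_j(T)]^d$. If $v\in P_j(T)$, then $\nabla v$ is orthogonal to $[\V_j(T)]^d$, and \eqref{iso} yields
\begin{equation}\label{step}
\norm{G_j(v,\nu)}_T^2\lesssim\norm{G_{j-1}(v,\nu)}_T^2+(j+1)h_T^{-1}\norm{\nu-v}_{\partial T}^2.
\end{equation}

Fix a degree $p\in\{k,k+1\}$ with $p\ge1$, and numbers $\tau_{T,F}\ge p/h_T$. On $X_T:=P_p(T)\times M_p(\partial T)$ put
\[
E_T(v,\nu):=\norm{G_{p-1}(v,\nu)}_T^2+\sum_{F\subset\partial T}\tau_{T,F}\norm{\nu-v}_F^2,
\]
and for $\mu\in M_k(\partial T)$ put
\begin{align}
\sn\mu^2&:=\min\{E_T(v,\nu):(v,\nu)\in X_T,\ \Pk\nu=\mu\}\notag\\
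&\phantom:=\min_{v\in P_p(T)}\Big\{\norm{G_{p-1}(v,\mu)}_T^2+\sum_F\tau_{T,F}\norm{\mu-\Pk v}_F^2\Big\}.\label{semi}
\end{align}
The form $E_T$ vanishes only on the pairs $(c,c)$ with $c$ constant. So the minimizer is unique and linear in $\mu$. We denote it by $(v_\mu,\nu_\mu)$, where $\nu_\mu=\mu+(I-\Pk)v_\mu$.

\begin{assum}\label{A}
There are $p$ and $\tau_{T,F}$ as above, and weights $\rho_T>0$, such that
\[
d_h(\mu,\mu)\sim\sum_{T\in\Th}\rho_T\sn\mu^2\quad\text{for all }\mu\in\M_{h,k}.
\]
\end{assum}
\begin{rem}
For fixed $k$, $\rho_T=1$ and $\tau_{T,F}=p/h_T$, scaling shows that this is Assumption 2.1 of \cite{LX}. Section 5 verifies it with constants independent of $k$ and of the penalty.
\end{rem}

\begin{lem}\label{poin}
For $(v,\nu)\in X_T$ and $E=E_T(v,\nu)$, it holds
\begin{gather}
\norm{G_{p+1}(v,\nu)}_T^2\lesssim E,\qquad\sum_{l\ge1}l^2\norm{\pi_lv}_T^2\lesssim h_T^2E,\label{e1}\\
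h_T^{-2}\norm{v-m_T(\nu)}_T^2+h_T^{d-2}\sum_F|m_F(\nu)-m_T(\nu)|^2\lesssim E.\label{e2}
\end{gather}
\end{lem}
\begin{proof}
The first bound is \eqref{step} applied twice. The field
\[
\bm w=\sum_{\{a,b\}}\psi_a\psi_b(\partial_{ab}v)(a-b)\in[P_{p+1}(T)]^d
\]
has $\bm w\cdot\bm n=0$, $\dv\bm w=-K_Tv$ and $\norm{\bm w}_T^2\lesssim h_T^2(K_Tv,v)_T$. Therefore $(K_Tv,v)_T=\ell_{v,\nu}(\bm w)\lesssim E^{1/2}\norm{\bm w}_T$, which proves the second bound. In particular $\norm{v-\pi_0v}_T^2\lesssim h_T^2E$. Finally $\ell_{v,\nu}(x-a)=d|T|(m_{F_a}(\nu)-\pi_0v)$, so that $h_T^{d-2}|m_{F_a}(\nu)-\pi_0v|^2\lesssim E$. These two estimates give \eqref{e2}.
\end{proof}

As in \cite{LX}, we set $\ip{\lambda,\mu}_h=\sum_Th_T\ip{\lambda,\mu}_{\partial T}$ and define $D_h$ on $\M_{h,k}$ by $\ip{D_h\lambda,\mu}_h=d_h(\lambda,\mu)$. The symbol $\kappa$ denotes the ratio of the extreme eigenvalues.

\section{Auxiliary space preconditioning}
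\subsection{The piecewise linear auxiliary space}
We use the auxiliary space framework of \cite{Xu}. The mesh need not be quasi-uniform. Let $V_h^c\subset H^1_0(\Omega)$ be the space of continuous piecewise linear functions. Define $\Pi_h:V^c_h\to\M_{h,k}$ by $\Pi_hv=\Pk v$, and its adjoint by $(\Pi_h^t\mu,v)_\Omega=\ip{\mu,\Pi_hv}_h$.

For every vertex $a$, including those on $\partial\Omega$, let
\[
\M_a:=\{\mu\in\M_{h,k}:\mu|_F=0\text{ if }a\notin F\}.
\]
The smoother is $S_h\mu:=\sum_a\lambda_a$, where $\lambda_a\in\M_a$ solves $d_h(\lambda_a,\eta)=\ip{\mu,\eta}_h$ for all $\eta\in\M_a$.

\begin{assum}\label{B}
The operator $\tB:V_h^c\to V_h^c$ is SPD in $L^2(\Omega)$, and $(\tB^{-1}v,v)_\Omega\sim|v|_{1,\Omega}^2$ for all $v\in V_h^c$.
\end{assum}

The preconditioner is
\begin{equation}\label{BG}
B_h^G:=S_h+\Pi_h\tB\Pi_h^t.
\end{equation}

\begin{thm}\label{main}
Let Assumption \ref{A} hold with $\rho_T=1$, and let Assumption \ref{B} hold. Then
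\[
\kappa(B_h^GD_h)\lesssim\theta,\qquad\theta:=\begin{cases}1&\text{if }p=k,\\ \max\{1,\ \max_{T,F}\tau_{T,F}h_T/p^2\}&\text{if }p=k+1.\end{cases}
\]
\end{thm}

The proof needs a partition of unity that does not raise the degree. Let $X_a:=\psi_a(a-x)=\sum_{b\ne a}\psi_a\psi_b(a-b)$. This field is tangent to every subsimplex. Hence
\begin{equation}\label{Q}
Q_av:=\psi_av+\frac1pX_a\cdot\nabla v
\end{equation}
is defined both on elements and on faces, and it commutes with taking traces. It vanishes on simplices not containing $a$. It preserves $P_p$, because $v+p^{-1}(a-x)\cdot\nabla v\in P_{p-1}$ for $v\in P_p$. Since $\sum_aX_a=0$, we have $\sum_aQ_a=I$.

\begin{rem}
The operator $Q_a$ multiplies a barycentric monomial $\psi^\sigma$, $|\sigma|=p$, by $\sigma_a/p$. This splitting was used by Diening, Storn and Tscherpel \cite{DST} to study the $L^2$ projection. What we need is its stability in the energy $E_T$, which comes from the differential form \eqref{Q}.
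\end{rem}

\begin{lem}\label{lemQ}
For $(v,\nu)\in X_T$, it holds
\[
E_T(Q_av,Q_a\nu)\lesssim E_T(v,\nu)+h_T^{-2}\norm v_T^2\lesssim E_T(v,\nu)+h_T^{d-2}m_T(\nu)^2.
\]
\end{lem}
\begin{proof}
By \eqref{bern}, $\norm{Q_a(\nu-v)}_F\lesssim\norm{\nu-v}_F$ on each face. This bounds the penalty terms.

Write $X=X_a$, and for $\bm w\in[P_{p-1}(T)]^d$ put
\[
L\bm w:=(X\cdot\nabla)\bm w-(\bm w\cdot\nabla)X+(\dv X)\bm w\in[P_p(T)]^d.
\]
Differentiation gives $\dv L\bm w=\dv(X\dv\bm w)$. On a face $F$ we have $X\cdot\bm n=0$, so $\nabla(X\cdot\bm n)=\partial_n(X\cdot\bm n)\bm n$, and therefore
\[
L\bm w\cdot\bm n=X\cdot\nabla(\bm w\cdot\bm n)+\big(\dv X-\partial_n(X\cdot\bm n)\big)\bm w\cdot\bm n=\dv_F\big(X\,(\bm w\cdot\bm n)\big).
\]
We integrate by parts on $T$ and on each $F$. No boundary terms appear, because $X$ is tangent to $\partial T$ and to $\partial F$. We obtain $\ell_{X\cdot\nabla v,X\cdot\nabla\nu}(\bm w)=-\ell_{v,\nu}(L\bm w)$, and so
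\begin{equation}\label{comm}
\ell_{Q_av,Q_a\nu}(\bm w)=\ell_{v,\nu}\big(\psi_a\bm w-p^{-1}L\bm w\big)+(v\nabla\psi_a,\bm w)_T.
\end{equation}
By \eqref{bern} and $|\nabla X|\lesssim1$, we have $\norm{L\bm w}_T\lesssim p\norm{\bm w}_T$. Hence
\[
\norm{G_{p-1}(Q_av,Q_a\nu)}_T\lesssim\norm{G_p(v,\nu)}_T+h_T^{-1}\norm v_T,
\]
and Lemma \ref{poin} completes the proof.
\end{proof}

When $p=k+1$, the operator $Q_a$ does not commute with $\Pk$, but $K_{ab}$ does. For a function $\nu$ on the skeleton, we define $K_{ab}\nu$ facewise on the faces containing $a$ and $b$, and set it to zero on all other faces.

\begin{lem}\label{lemK}
Let $p=k+1$. For $(v,\nu)\in X_T$ and vertices $a\ne b$ of $T$, it holds
\[
E_T(K_{ab}v,K_{ab}\nu)\lesssim p^4\theta E_T(v,\nu).
\]
\end{lem}
\begin{proof}
Write $K=K_{ab}$, $\partial=\partial_{ab}$, $\chi=\psi_a\psi_b$ and $E=E_T(v,\nu)$. For $\bm w\in[P_{p-1}(T)]^d$ put
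\[
\bm w':=K\bm w+(\nabla\chi\cdot\partial\bm w)(a-b)\in[P_{p-1}(T)]^d.
\]
Since $\dv K\bm w=K\dv\bm w-\partial(\nabla\chi\cdot\partial\bm w)$, we have $\dv\bm w'=K\dv\bm w$. On the faces containing $a$ and $b$, we have $\bm w'\cdot\bm n=K(\bm w\cdot\bm n)$. On $F_a$ we have $K\bm w=-\psi_b\partial\bm w$ and $\nabla\chi=\psi_b\nabla\psi_a$, so that $\bm w'\cdot\nabla\psi_a=0$. Thus $\bm w'\cdot\bm n=0$ on $F_a$, and likewise on $F_b$. The symmetry of $K$ now gives $\ell_{Kv,K\nu}(\bm w)=\ell_{v,\nu}(\bm w')$. By \eqref{bern} and \eqref{inv}, $\norm{\bm w'}_T\lesssim p^2\norm{\bm w}_T$. Hence $\norm{G_{p-1}(Kv,K\nu)}_T^2\lesssim p^4E$.

On the faces containing $a$ and $b$, \eqref{bern} gives $\norm{K\nu-Kv}_F\lesssim p^2\norm{\nu-v}_F$.

On $F=F_a$ we have $K\nu-Kv=g$, where $g:=\psi_b\partial v\in P_p(T)$. Define $z\in P_p(T)$ by $(z,q)_T=\ip{g,q}_F$ for all $q\in P_p(T)$. By \eqref{inv},
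\[
\norm z_T\lesssim ph_T^{-1/2}\norm g_F,\qquad\norm z_F\lesssim p^2h_T^{-1}\norm g_F.
\]
The field $\bm y=\psi_bz\,(a-b)\in[P_{p+1}(T)]^d$ has zero normal component on all faces but $F$. By \eqref{ell} and \eqref{e1},
\begin{align*}
\norm g_F^2=(\nabla v,\bm y)_T&=\ell_{v,\nu}(\bm y)-\ip{\nu-v,\bm y\cdot\bm n}_F\\
&\lesssim\big(ph_T^{1/2}E^{1/2}+p^2\norm{\nu-v}_F\big)\norm g_F.
\end{align*}
So $\tau_{T,F}\norm g_F^2\lesssim(\tau_{T,F}h_Tp^2+p^4)E\lesssim p^4\theta E$. The face $F_b$ is treated in the same way.
\end{proof}

\begin{lem}\label{three}
The following hold for all $T\in\Th$, $\mu\in\M_{h,k}$ and $v\in V_h^c$.
\begin{itemize}
\item[(a)] $h_T^{d-2}\sum_F|m_F(\mu)-m_T(\mu)|^2\lesssim\sn\mu^2$.
\item[(b)] $\sn{\Pi_hv}\lesssim|v|_{1,T}$.
\item[(c)] There are linear maps $\Theta_a:\M_{h,k}\to\M_a$ with $\sum_a\Theta_a=I$ and
\[
\sn{\Theta_a\mu}^2\lesssim\theta\sn\mu^2+h_T^{d-2}m_T(\mu)^2.
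\]
\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows from \eqref{e2}, and (b) from $E_T(v,v)=|v|_{1,T}^2$. If $p=k$, part (c) is Lemma \ref{lemQ} with $\Theta_a=Q_a$.

Let $p=k+1$ and $\Lambda=p(p+d-1)$. On each face put $R=I-\Lambda^{-1}K_F$. By Lemma \ref{poly}, $R$ annihilates $\V_p(F)$ and preserves $P_k(F)$ and mean values. Define
\[
\Theta_a:=\Pk Q_aR+\frac1{2\Lambda}\sum_{b\ne a}K_{ab}.
\]
This operator acts facewise and maps into $\M_a$. Moreover $\sum_a\Theta_a=R+\Lambda^{-1}K_F=I$ on $P_k(F)$.

Fix $T$ and a vertex $a$ of $T$. With all sums taken over the vertices of $T$, set
\begin{align*}
(v',\nu')&:=(v_\mu,\nu_\mu)-\Lambda^{-1}\sum_{\{b,c\}}(K_{bc}v_\mu,K_{bc}\nu_\mu),\\
(v_a,\nu_a)&:=(Q_av',Q_a\nu')+\frac1{2\Lambda}\sum_{b\ne a}(K_{ab}v_\mu,K_{ab}\nu_\mu).
\end{align*}
Then $\nu'=R\nu_\mu=R\mu$ and $m_T(\nu')=m_T(\mu)$. As $K_{ab}$ commutes with $\Pk$, we have $\Pk\nu_a=\Theta_a\mu$. Hence $\sn{\Theta_a\mu}^2\le E_T(v_a,\nu_a)$, and Lemmas \ref{lemQ} and \ref{lemK} give (c).
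\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the standard identity for additive preconditioners (see \cite{XZ})
\begin{equation}\label{add}
\ip{(B_h^G)^{-1}\mu,\mu}_h=\min_{\mu=\Pi_hv+\sum_a\mu_a}\Big\{(\tB^{-1}v,v)_\Omega+\sum_ad_h(\mu_a,\mu_a)\Big\},
\end{equation}
where $v\in V_h^c$ and $\mu_a\in\M_a$. At most $d+1$ of the $\mu_a$ are nonzero on any $\partial T$, so
\begin{equation}\label{overlap}
d_h\Big(\sum_a\mu_a,\sum_a\mu_a\Big)\lesssim\sum_ad_h(\mu_a,\mu_a).
\end{equation}
Together with (b) and Assumption \ref{B}, this gives $\lambda_{\max}(B_h^GD_h)\lesssim1$.

For the lower bound we use the averaging operator of \cite{LX}. Given $\mu$, define $v\in V_h^c$ by letting $v(a)$ be the average of $m_T(\mu)$ over $T\in\omega_a$ at each interior vertex $a$. The boundedly many elements of $\omega_a$ have comparable sizes and are connected through common faces. If $a\in\partial\Omega$, one of them has a face $F\subset\partial\Omega$, on which $m_F(\mu)=0$. So (a) gives
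\[
h_T^{d-2}|v(a)-m_T(\mu)|^2\lesssim\sum_{T'\in\omega_a}|\mu|_{h,\partial T'}^2\quad\text{for }T\in\omega_a.
\]
Put $r=\mu-\Pi_hv$. Since $m_T(\Pi_hv)$ is the average of the vertex values of $v$ on $T$, it follows that
\[
|v|_{1,\Omega}^2+\sum_Th_T^{d-2}m_T(r)^2\lesssim d_h(\mu,\mu).
\]
By (b), also $\sum_T\sn r^2\lesssim d_h(\mu,\mu)$. Now choose $\mu_a=\Theta_ar$. By (c), the expression in braces in \eqref{add} is $\lesssim\theta\,d_h(\mu,\mu)$. Thus $\lambda_{\min}(B_h^GD_h)\gtrsim\theta^{-1}$.
\end{proof}

\begin{rem}\label{only}
The proof applies to any elementwise seminorms that satisfy (a)--(c) and whose squares sum to a form equivalent to $d_h$. Also, Lemma \ref{lemQ} with $\nu=v$ gives a short proof, in every dimension, of the vertex patch decomposition of \cite{SMPZ} for conforming elements.
\end{rem}

\subsection{Arbitrary coefficient jumps and penalties}
We now allow any weights $\rho_T$ and any value of $\theta$. The coarse space is built from local problems, following the idea of spectral coarse spaces \cite{Sp}. Lemma \ref{lemQ} identifies in advance which modes must be included. Put
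\[
Z_T:=\{\mu\in M_k(\partial T):m_T(\mu)=0,\ v_\mu|_{\partial T}\in M_k(\partial T)\}.
\]
Its codimension is at most $n_0$, where $n_0=1$ if $p=k$, and $n_0=1+(d+1)\binom{p+d-2}{d-2}$ if $p=k+1$.

Let $N_a$ be the restriction of $\M_{h,k}$ to the faces of the elements of $\omega_a$. Equip it with the quadratic form $b_a(\mu)=\sum_{T\in\omega_a}\rho_T\sn\mu^2$. This form is definite on
\[
Z_a:=\{\mu\in N_a:\mu|_{\partial T}\in Z_T\text{ for all }T\in\omega_a\}.
\]
So $N_a=Z_a\oplus Y_a$, where $Y_a$ is the $b_a$-orthogonal complement of $Z_a$. Define
\[
\M_0:=\sum_a\Pk Q_aY_a,\qquad\text{so that}\quad\dim\M_0\le(d+1)\,n_0\,\#\Th.
\]
The dimension per element is bounded independently of $k$ when $p=k$ or $d=2$. Let $S_0\mu\in\M_0$ solve $d_h(S_0\mu,\eta)=\ip{\mu,\eta}_h$ for all $\eta\in\M_0$.

\begin{thm}\label{jump}
Under Assumption \ref{A} alone, $\kappa((S_h+S_0)D_h)\lesssim1$.
\end{thm}
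\begin{proof}
The bound on $\lambda_{\max}$ follows from \eqref{overlap} and the analogue of \eqref{add}. If $\zeta\in Z_T$, then $\nu_\zeta=\zeta$, and Lemma \ref{lemQ} gives
\[
\sn{\Pk Q_a\zeta}^2\le E_T(Q_av_\zeta,Q_a\zeta)\lesssim\sn\zeta^2.
\]
Given $\mu$, split its restriction to $N_a$ as $\zeta_a+y_a$ with $\zeta_a\in Z_a$ and $y_a\in Y_a$. Then $b_a(\zeta_a)\le b_a(\mu)$. The functions $\mu_a=\Pk Q_a\zeta_a\in\M_a$ therefore satisfy
\[
\sum_ad_h(\mu_a,\mu_a)\lesssim\sum_ab_a(\mu)\lesssim d_h(\mu,\mu).
\]
The remainder $\mu_0=\mu-\sum_a\mu_a=\sum_a\Pk Q_ay_a$ lies in $\M_0$, and $d_h(\mu_0,\mu_0)\lesssim d_h(\mu,\mu)$ by \eqref{overlap}. Hence $\lambda_{\min}\gtrsim1$.
\end{proof}

\section{BPX preconditioner}
\subsection{Preconditioner construction}
Let $\mathcal T_0,\dots,\mathcal T_J=\Th$ be nested, shape-regular, quasi-uniform meshes obtained by uniform refinement, with mesh sizes $h_j\sim2^{-j}h_0$. Let $\{\phi_{j,i}\}_i$ be the interior hat functions of $\mathcal T_j$. We define
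\begin{equation}\label{bpx}
B_h\mu:=S_h\mu+\sum_{j=0}^J\sum_ih_j^{2-d}\ip{\mu,\Pi_h\phi_{j,i}}_h\,\Pi_h\phi_{j,i}.
\end{equation}
Apart from the smoother, this is the preconditioner of \cite{LX} with the prolongation called $\Pi_h^2$ there. For fixed $k$ and $\tau_{T,F}\sim h^{-1}$, the two smoothers are spectrally equivalent by scaling.

\subsection{Conditioning of $B_hD_h$}
The operator \eqref{bpx} is \eqref{BG} with $\tB v=\sum_{j,i}h_j^{2-d}(v,\phi_{j,i})_\Omega\phi_{j,i}$. By the optimality of the classical BPX preconditioner \cite{Os}, this operator satisfies Assumption \ref{B} with constants that depend on $\mathcal T_0$ but not on $J$. Theorem \ref{main} gives the following result.

\begin{thm}\label{thmbpx}
Let Assumption \ref{A} hold with $\rho_T=1$. Then $\kappa(B_hD_h)\lesssim\theta$. In particular $\kappa(B_hD_h)\lesssim1$ if $p=k$, and also if $p=k+1$ and $\tau_{T,F}\lesssim p^2/h_T$.
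\end{thm}

\begin{rem}
On graded meshes produced by compatible bisections, the local BPX operator of Chen, Nochetto and Xu \cite{CNX} satisfies Assumption \ref{B}. With that operator, Theorem \ref{thmbpx} holds on such meshes too.
\end{rem}

\subsection{Implementation}
Choose any facewise basis of $\M_{h,k}$, and let $\mathcal D_h$ be the stiffness matrix. Let $\mathcal R_a$ select the unknowns of $\M_a$, and let the columns of $\mathcal I_j$ be the coefficient vectors of the $\Pi_h\phi_{j,i}$. The matrix form of \eqref{bpx} is
\[
\mathcal B_h=\sum_a\mathcal R_a^t(\mathcal R_a\mathcal D_h\mathcal R_a^t)^{-1}\mathcal R_a+\sum_{j=0}^Jh_j^{2-d}\mathcal I_j\mathcal I_j^t.
\]
It does not involve $Q_a$ or $K_{ab}$. Factoring the patch matrices takes $O((k+1)^{3(d-1)}\#\Th)$ operations. With the usual recursive evaluation of the second sum, one application of $\mathcal B_h$ then takes $O((k+1)^{2(d-1)}\#\Th)$ operations. This is the order of one multiplication by the assembled matrix $\mathcal D_h$.

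\section{Applications}
We suppose that the eigenvalues of $\bm A$ on $T$ are $\sim\rho_T$. When we take $\rho_T=1$, the constants thus depend on the global bounds for $\bm A$. The penalty $\alpha_T\ge0$ is constant on each face of $T$.

\subsection{Hybridized discontinuous Galerkin method}
Given local spaces $V(T)$ and $\bm W(T)$, the HDG method \cite{CGL} determines $u_h|_T\in V(T)$, $\bm\sigma_h|_T\in\bm W(T)$ and $\lambda_h\in\M_{h,k}$ by
\begin{align*}
(\bm A^{-1}\bm\sigma_h,\bm w)_T&=\ell_{u_h,\lambda_h}(\bm w),\\
-(v,\dv\bm\sigma_h)_T+\ip{\alpha_T(\Pk u_h-\lambda_h),v}_{\partial T}&=(f,v)_T,\\
\textstyle\sum_T\ip{\bm\sigma_h\cdot\bm n-\alpha_T(\Pk u_h-\lambda_h),\mu}_{\partial T}&=0,
\end{align*}
for all $\bm w\in\bm W(T)$, $v\in V(T)$ and $\mu\in\M_{h,k}$. Define $\bm\sigma\in\bm W(T)$ in terms of a pair $(v,\mu)$ by the first equation. The other two are then the Euler equations of a quadratic functional of $(v,\mu)$. Eliminating $v$ gives \eqref{sys} with $d_h=\sum_Td_T$, where
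\[
d_T(\mu,\mu)=\min_{v\in V(T)}\big\{(\bm A^{-1}\bm\sigma,\bm\sigma)_T+\norm{\alpha_T^{1/2}(\mu-\Pk v)}_{\partial T}^2\big\}.
\]
Let $G_{\bm W}(v,\mu)$ represent $\ell_{v,\mu}$ on $\bm W(T)$, and let $\beta_F=\alpha_T|_F/\rho_T$. Since $(\bm A^{-1}\bm\sigma,\bm\sigma)_T=\sup_{\bm w}\ell_{v,\mu}(\bm w)^2/(\bm A^{-1}\bm w,\bm w)_T$, we have
\begin{equation}\label{dT}
d_T(\mu,\mu)\sim\rho_T\min_{v\in V(T)}\Big\{\norm{G_{\bm W}(v,\mu)}_T^2+\sum_F\beta_F\norm{\mu-\Pk v}_F^2\Big\}.
\end{equation}
We consider the four types listed in \cite{LX}, but put no bound on the size of the penalty.
\begin{description}
\item[Type 1 (RT).] $V=P_k$, $\bm W=[P_k]^d+xP_k$, $\alpha_T=0$.
\item[Type 2 (BDM).] $V=P_{k-1}$, $\bm W=[P_k]^d$, $\alpha_T=0$, $k\ge1$.
\item[Type 3 (equal order).] $V=P_k$, $\bm W=[P_k]^d$, $\alpha_T>0$ on at least one face.
\item[Type 4 (projected penalty).] $V=P_{k+1}$, $\bm W=[P_k]^d$, $\alpha_T>0$ constant on $\partial T$.
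\end{description}

\begin{propo}\label{hdg}
Assumption \ref{A} holds with $\tau_{T,F}=\max\{\beta_F,(k+1)/h_T\}$. One may take $p=k$ for Types 1--3 when $k\ge1$, and $p=k+1$ for Type 4. For Types 1 and 3 with $k=0$ and $\beta_F\lesssim h_T^{-1}$, one may take $p=1$.
\end{propo}
\begin{proof}
Put
\[
N_\beta(\mu):=\min_{v\in P_k(T)}\Big\{\norm{G_k(v,\mu)}_T^2+\sum_F\beta_F\norm{\mu-v}_F^2\Big\}.
\]
We first show that, for all $\beta_F\ge0$,
\begin{equation}\label{free}
N_\beta(\mu)\sim N_\tau(\mu).
\end{equation}
The argument is in the spirit of the single-face method of \cite{CDG}. Only $N_\tau\lesssim N_\beta$ needs proof. Let $v$ attain $N_\beta(\mu)$, and let $F^*$ be a face with the largest $\beta_F$. By Lemma \ref{poly}(ii), there is $z\in\V_k(T)$ such that $\delta:=\mu-v-z$ vanishes on $F^*$, and $\norm z_F\sim\norm{\mu-v}_{F^*}$ on every face $F$. Hence
\[
G_k(v+z,\mu)=G_k(v,\mu),\qquad\sum_F\beta_F\norm\delta_F^2\lesssim\sum_F\beta_F\norm{\mu-v}_F^2.
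\]
The normals of the other $d$ faces form a uniformly well-conditioned basis of $\mathbb R^d$. By Lemma \ref{poly}(ii) again, there is $\bm w\in[\V_k(T)]^d$ with $\bm w\cdot\bm n=\delta$ on these faces and $\norm{\bm w}_T^2\lesssim h_T(k+1)^{-1}\norm\delta_{\partial T}^2$. By \eqref{ell}, $\norm\delta_{\partial T}^2=\ell_{v+z,\mu}(\bm w)$. Therefore
\[
(k+1)h_T^{-1}\norm\delta_{\partial T}^2\lesssim\norm{G_k(v,\mu)}_T^2,
\]
and \eqref{free} follows.

Note that $G_k(v,\mu)$ depends on $v$ only through its projection onto $P_{k-1}(T)$. So the minimum in \eqref{dT} equals $N_0$ for Type 2. For Type 3 it equals $N_\beta$. For Type 1 it is at least $N_0$ and at most $\min_{v\in P_k}\norm{G_{k+1}(v,\mu)}_T^2$, which is $\lesssim N_\tau$ by \eqref{step}. In all three cases it is $\sim N_\tau$. If $k\ge1$, then \eqref{step} shows that $N_\tau(\mu)\sim\sn\mu^2$ with $p=k$.

For Type 4, call the minimum $N'_\beta$. By \eqref{semi}, $N'_\tau(\mu)=\sn\mu^2$ with $p=k+1$. If $\beta\ge(k+1)/h_T$, then $\tau=\beta$ and we are done. Otherwise $N_0\le N'_\beta\le N'_\tau\le N_\tau\lesssim N_0$. The same chain gives the last assertion.
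\end{proof}

Combining this with Theorems \ref{thmbpx} and \ref{jump}, we obtain the main result for these methods.

\begin{thm}\label{concrete}
Let $d\ge2$ and $k\ge1$. If $\rho_T=1$, then
\[
\kappa(B_hD_h)\lesssim\begin{cases}1&\text{for Types 1--3},\\[2pt] 1+\max_T\alpha_Th_T/(k+1)^2&\text{for Type 4}.\end{cases}
\]
For arbitrary $\rho_T$, all four types satisfy $\kappa((S_h+S_0)D_h)\lesssim1$. The same bounds hold for $k=0$, provided that $\alpha_T\lesssim\rho_T/h_T$ in the case of Type 3.
\end{thm}

\subsection{Weak Galerkin method}
The WG method \cite{WY} replaces $(\bm A^{-1}\bm\sigma,\bm\sigma)_T$ by $(\bm AG_{\bm W},G_{\bm W})_T$. Its condensed form again satisfies \eqref{dT}. So Theorem \ref{concrete} holds for the WG methods with each of the four choices of spaces. Types 1 and 2 are the WG methods treated in \cite{LX}.

\subsection{Nonconforming and primal hybrid methods}
Here $\rho_T=1$. For the CR method, $k=0$ and $\mu$ collects the face means of the CR function, whose gradient is $G_0(0,\mu)$. Thus $d_T(\mu,\mu)\sim N_0(\mu)$, and Assumption \ref{A} holds with $p=1$ and $\theta=1$.

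Consider next the hybrid interior penalty methods, without projected jumps ($p=k$) or with them ($p=k+1$, \cite{LS}). When $\alpha_T\ge Cp^2/h_T$ is constant on $\partial T$, their energy is equivalent to $\norm{\nabla v}_T^2+\alpha_T\norm{\mu-\Pk v}_{\partial T}^2$, $v\in P_p(T)$. By \eqref{inv},
\[
\norm{G_{p-1}(v,\mu)-\nabla v}_T\lesssim ph_T^{-1/2}\norm{\mu-\Pk v}_{\partial T}.
\]
So Assumption \ref{A} holds with $\tau_{T,F}=\alpha_T$. In particular the usual choice $\alpha_T\sim p^2/h_T$ gives a uniform bound in both cases.

Finally, consider the lifting stabilization studied in \cite{SL}, with energy
\[
\norm{\nabla v}_T^2+\sum_F\norm{G_k(0,1_F(\mu-v))}_T^2,\qquad v\in P_k(T),\ k\ge1.
\]
Testing with $\bm w\in\V_k(T)\bm n_F$ gives $kh_T^{-1}\norm\delta_F^2\lesssim\norm{G_k(0,1_F\delta)}_T^2$ for $\delta\in P_k(F)$. By this and \eqref{step}, the energy is equivalent to $E_T(v,v)+\sum_FE_T(0,1_F(\mu-v))$ with $p=k$ and $\tau_{T,F}=k/h_T$. This sum is $\gtrsim E_T(v,\mu)$, and the first inequality of Lemma \ref{lemQ} applies to each of its terms. Hence (a)--(c) hold with $\Theta_a=Q_a$ and $\theta=1$, and Remark \ref{only} gives $\kappa(B_hD_h)\lesssim1$.

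\subsection{Variable polynomial degrees}
Give each element a degree $k_T\ge1$, and each face the degree $k_F=\max_{T\supset F}k_T$. Use $k_T$ in the local spaces, and $k_F$ in the trace space and in the projection of the penalty term. Define $B_h^G$ and $B_h$ as before.

\begin{thm}\label{var}
Let $\rho_T=1$ and $\alpha_T\lesssim k_T/h_T$, and let Assumption \ref{B} hold. For the HDG and WG methods of Types 1--4, $\kappa(B_h^GD_h)\lesssim1$ for every distribution of degrees.
\end{thm}
\begin{proof}
We first prove that for $(v,\nu)\in X_T$, $1\le j<p$ and $F=F_a$,
\begin{equation}\label{tail}
jh_T^{-1}\norm{(I-P_j^\partial)\nu}_F^2\lesssim E_T(v,\nu).
\end{equation}
Write $q=(I-P_j^\partial)\nu|_F=\sum_{l=j+1}^pq_l$ with $q_l\in\V_l(F)$. Extend $q_l$ to $T$ by $q_l(a+t(y-a))=t^lq_l(y)$ for $y\in F$. Integration over slices parallel to $F$ shows that $q_l\in\V_l(T)$. The field $\bm w=H_F^{-1}(x-a)\sum_lq_l$ has normal component $q$ on $F$ and zero on the other faces. Hence, by \eqref{e1},
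\[
\norm q_F^2=\ell_{v,\nu}(\bm w)+H_F^{-1}\sum_l(l+d)(v,q_l)_T\lesssim E_T(v,\nu)^{1/2}\Big(\sum_l\norm{q_l}_T^2\Big)^{1/2}.
\]
By \eqref{iso}, $\sum_l\norm{q_l}_T^2\lesssim h_Tj^{-1}\norm q_F^2$. This proves \eqref{tail}.

On $T$, now take $p=k=k_T$ and $\tau_{T,F}=k/h_T$. Using the same formula for $E_T$, put
\[
|\mu|_{*,T}^2:=\min_{v\in P_k(T)}E_T(v,\mu)=\sn{\Pk\mu}^2+kh_T^{-1}\norm{(I-\Pk)\mu}_{\partial T}^2.
\]
The normal traces of $\bm W(T)$ have degree $\le k$. So the proof of Proposition \ref{hdg} gives $\sn{\Pk\mu}^2\lesssim d_T(\mu,\mu)\lesssim|\mu|_{*,T}^2$. If $k_F>k_T$, then the neighbor $T'$ across $F$ has degree $k_F$. We apply \eqref{tail} on $T'$ with $j=k_T$, and conclude that $d_h(\mu,\mu)\sim\sum_T|\mu|_{*,T}^2$.

Properties (a) and (b) are clear for $|\cdot|_{*,T}$. For (c), take $\Theta_a\mu|_F=P_{k_F}^\partial(\psi_a\mu)$. Let $v$ attain $E:=|\mu|_{*,T}^2$, and note that $E_T(v,\Pk\mu)\le E$. Set $z=\pi_{k+1}(\psi_av)$ and $v_a=\psi_av-z\in P_k(T)$. For $\bm w\in[P_{k-1}(T)]^d$,
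\[
\ell_{v_a,\Theta_a\mu}(\bm w)=\ell_{v,\Pk\mu}(\psi_a\bm w)+(v\nabla\psi_a,\bm w)_T,
\]
and on each face $\Theta_a\mu-v_a=P_{k_F}^\partial(\psi_a(\mu-v)+z)$. Since $z=\pi_{k+1}(\psi_a\pi_kv)$, \eqref{iso} and \eqref{e1} give
\[
kh_T^{-1}\norm z_{\partial T}^2\lesssim k^2h_T^{-2}\norm{\pi_kv}_T^2\lesssim E.
\]
By Lemma \ref{poin}, $E_T(v_a,\Theta_a\mu)\lesssim E+h_T^{d-2}m_T(\mu)^2$. This is (c) with $\theta=1$, and Remark \ref{only} applies.
\end{proof}

\section{Sharpness of the penalty range}
We finally show that the dependence on the penalty for Type 4 is a property of the preconditioner, and not of the proof. Let $\Omega=(0,1)^2$ and $\bm A=\bm I$. Let $\Th$ consist of $N\times N$ equal squares, $N$ even, each cut along the same diagonal.

\begin{thm}\label{lower}
Consider Type 4 with $k$ odd, $p=k+1$ and $\alpha_T=\gamma N$, where $\gamma\ge p^2$. There is an absolute constant $c>0$ such that, for every choice of SPD operators $\tB$,
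\[
\liminf_{N\to\infty}\kappa(B_h^GD_h)\ge\frac{c\,\gamma}{p^2\log p}.
\]
\end{thm}
\begin{proof}
By \eqref{add}, $\lambda_{\max}(B_h^GD_h)\ge1$. If a linear functional $\Phi\ne0$ on $\M_{h,k}$ vanishes on $\Pi_hV_h^c$, then its Riesz representative gives the Rayleigh quotient bound
\begin{equation}\label{ray}
\lambda_{\min}(B_h^GD_h)\le\Big(\sum_a\sup_{\mu\in\M_a}\frac{\Phi(\mu)^2}{d_h(\mu,\mu)}\Big)\Big/\sup_{\mu\in\M_{h,k}}\frac{\Phi(\mu)^2}{d_h(\mu,\mu)}.
\end{equation}

\emph{The functional.} For an oriented edge $F=[a,b]$, put $s_F(\mu)=\mu|_F(b)-\mu|_F(a)$. Let $c_T(\mu)$ be the sum of the $s_F(\mu)$ counterclockwise around $T$. The Legendre polynomial $L_p$ is even, so $s_F(\Pk v)=v(b)-v(a)$ for $v\in P_p(T)$. Thus $c_T(\Pk v)=0$. The inequality $\norm q_{L^\infty(F)}\lesssim pN^{1/2}\norm q_F$ on $P_k(F)$ now gives
\begin{equation}\label{circ}
c_T(\mu)^2=c_T(\mu-\Pk v_\mu)^2\lesssim p^2\gamma^{-1}d_T(\mu,\mu).
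\end{equation}
For $0<j<N$, let $\Gamma_j$ be the horizontal path from $(0,j/N)$ to $a_j=(1/2,j/N)$, and choose $T_j\in\omega_{a_j}$. Let $\varphi_j(\mu)$ be the value at $a_j$ of the affine function on $T_j$ that has the same edge means as $\mu$. Then
\[
\Phi(\mu):=\sum_j\Big(\sum_{F\subset\Gamma_j}s_F(\mu)-\varphi_j(\mu)\Big)
\]
vanishes on $\Pi_hV_h^c$.

\emph{The numerator of \eqref{ray}.} Let $\mu\in\M_a$, where $a$ is not a vertex of any $T_j$. If $a$ lies on no $\Gamma_j$, then $\Phi(\mu)=0$. If $a\in\Gamma_j$, then $\Phi(\mu)$ is the sum of $c_T(\mu)$ over the triangles of $\omega_a$ above $\Gamma_j$, and \eqref{circ} applies. For the $O(N)$ remaining vertices, scaling gives $\Phi(\mu)^2\le C_kd_h(\mu,\mu)$, with $C_k$ depending only on $k$. So the numerator is $\lesssim N^2p^2/\gamma+C_kN$.

\emph{The denominator.} Let $g\in V_h^c$ interpolate $x_1(1-x_1)x_2(1-x_2)$. On $F=[a,b]$, parametrized by $(-1,1)$, set $\mu=\frac12(g(b)-g(a))L_k$. Its edge means vanish, so $\Phi(\mu)=\sum_jg(a_j)\gtrsim N$. On the edges of a triangle $T$ put
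\[
\zeta:=\mu+\big(\tfrac12(g(a)+g(b))-g_T\big)L_p,
\]
where $g_T$ is one vertex value of $g$ on $T$. Then $\zeta$ equals $g-g_T$ at the vertices, so it is continuous on $\partial T$. Also $\Pk\zeta=\mu$, and the coefficients of $L_k$ and $L_p$ are $O(1/N)$. By the polynomial extension theorem \cite{BCMP}, a continuous piecewise polynomial $\zeta$ of degree $p$ on $\partial T$ is the trace of some $v\in P_p(T)$ with
\[
|v|_{1,T}^2\lesssim\int_{\partial T}\int_{\partial T}\frac{|\zeta(x)-\zeta(y)|^2}{|x-y|^2}.
\]
We claim that this integral is $\lesssim N^{-2}\log p$. It is scale invariant, so we may suppose that $T$ has unit size. For $x$, $y$ on different edges, use $|\zeta(x)-\zeta(y)|\lesssim N^{-1}\min\{1,p^2|x-y|\}$. For a single edge, use
\[
L_n(\cos t)=\sum_{i=0}^n\eta_i\eta_{n-i}\cos((n-2i)t),\qquad\eta_i=4^{-i}\tbinom{2i}i\le(i+1)^{-1/2}.
\]
Since $\sin s\sin t\le\sin^2\frac{s+t}2$, the substitution $x=\cos s$, $y=\cos t$ bounds the double integral for $L_n$ by the squared periodic $H^{1/2}$ seminorm of $L_n(\cos t)$. The latter is
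\[
\lesssim\sum_{i=0}^n\frac n{(i+1)(n-i+1)}\lesssim\log(n+1).
\]
This proves the claim. Hence $d_T(\mu,\mu)\le|v|_{1,T}^2\lesssim N^{-2}\log p$, and the denominator is $\gtrsim N^2/\log p$.

Altogether $\lambda_{\min}(B_h^GD_h)\lesssim(p^2/\gamma+C_k/N)\log p$, and the theorem follows.
\end{proof}

\begin{rem}
Theorem \ref{concrete} gives the upper bound $C\gamma/p^2$ for this example. So the linear growth in the penalty and the exponent $2$ are both optimal. We have not closed the remaining gap of a factor $\log p$, and we have no lower bound for even $k$ or for $d\ge3$. Theorem \ref{jump} avoids the growth, but it uses an exact solve on $\M_0$ in place of the multilevel sum.
\end{rem}

\end{document}
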